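\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem 1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{One quadrilateral bounds the flat-rank\\ of a hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baumgartner, M\"oller and Willis proved that hyperbolic, totally
disconnected, locally compact groups have flat-rank at most~$1$. We give a
short proof that counts vertices near one side of a geodesic quadrilateral.
It needs no boundary and no classification of isometries or of group actions.
\end{abstract}

\section{Introduction}

Gromov-hyperbolicity makes sense for any compactly generated, locally compact
group (Definition~\ref{def:hyp}). If the group is totally disconnected, it
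also has a \emph{flat-rank} (Definition~\ref{def:flat}), an invariant that
comes from Willis' theory of the scale and plays the part of the rank of a
semisimple group over a local field. The two notions are linked by the
following theorem of Baumgartner, M\"oller and Willis~\cite{BMW}, which we
prove anew.

\begin{theorem}\label{thm:main}
If a totally disconnected, locally compact group is hyperbolic, then none of
its flat subgroups has rank greater than~$1$. In other words, its flat-rank
is $0$ or~$1$.
\end{theorem}

The proof in~\cite{BMW} divides into cases according to Woess'
classification of actions on hyperbolic spaces~\cite{Woess}. The cases are
settled using the absence of parabolic elements, M\"oller's limit formula for
the scale~\cite{Moller}, the stability of quasi-geodesics and the dynamics on
the boundary. A second route goes through the space of directions of
Baumgartner and Willis~\cite{BW}. Bywaters~\cite{Bywaters} constructed
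invariant geodesics for powers of hyperbolic elements and used them to show
that this space is discrete, and discreteness implies the bound
by~\cite[Theorem~3]{BMW}. Related later work of Reid~\cite{Reid} describes
the scale of a single hyperbolic isometry through the stabilizer of its
attracting point.

The argument below uses none of these tools, and it treats all flat
subgroups at once. It quotes three standard facts: the theorem of Willis on
which the definition of rank rests, the identity $s(g^n)=s(g)^n$ for the
scale, and the quasi-isometry invariance of hyperbolicity. They are stated in
Section~\ref{sec:basic}. Section~\ref{sec:method} explains the idea and its
antecedents, and the proof is in Section~\ref{sec:proof}.

\section{Basic concepts}\label{sec:basic}

Throughout, $G$ is a totally disconnected, locally compact group.

\begin{definition}\label{def:hyp}
We call $G$ \emph{hyperbolic} if it has a compact generating set and the
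Cayley graph of one, equivalently of every, such set is Gromov-hyperbolic.
\end{definition}

\begin{definition}\label{def:flat}
The \emph{scale} $s(g)$ of $g\in G$ is the least value of the index
$|gUg^{-1}:gUg^{-1}\cap U|$ over all compact open subgroups $U$ of~$G$. A
subgroup $U$ giving this value is \emph{minimizing} for~$g$. A subgroup
$H\le G$ is \emph{flat} if a single $U$ is minimizing for all elements
of~$H$. We then write
\[
H_1=\{h\in H: hUh^{-1}=U\}.
\]
The \emph{rank} of $H$ is the rank of $H/H_1$, which is a free abelian group
by the next theorem. The \emph{flat-rank} of $G$ is the supremum of the ranks
of its flat subgroups.
\end{definition}

In~\cite{BMW} the flat-rank is defined with groups of inner automorphisms.
Taking preimages in $G$ shows that the two definitions agree.

\begin{theorem}[Willis]\label{thm:willis}
\leavevmode
\begin{itemize}
\item[(i)] If $H$ is flat, then $H_1$ is normal in $H$ and $H/H_1$ is free
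abelian {\rm\cite[Corollary~6.15]{W04}}.
\item[(ii)] For $g\in G$ and $n\ge1$ we have $s(g^n)=s(g)^n$
{\rm\cite{W94,W01}}.
\end{itemize}
\end{theorem}

Since $U$ is minimizing for both $h$ and $h^{-1}$, the definition of the
scale gives
\begin{equation}\label{eq:H1}
h\in H_1\iff s(h)=s(h^{-1})=1\qquad(h\in H).
\end{equation}

We work in a \emph{rough Cayley graph} of $G$, see~\cite{KM}. We recall its
construction because we need to prescribe a vertex stabilizer. Let $G$ be
hyperbolic and let $U$ be any compact open subgroup. Take a compact symmetric
generating set $S_0$ containing the identity, and put $S=US_0U$. Let $X$ be
the graph on $G/U$ in which distinct cosets $gU$ and $g'U$ are adjacent when
$g^{-1}g'\in S$, and let $d$ be its metric. The graph is connected, and it is
locally finite because $S$ is compact and $U$ is open. The group $G$ acts on
$X$ by automorphisms and is transitive on vertices. The vertex $v=U$ has
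stabilizer $G_v=U$. We write $\beta(r)$ for the number of vertices in a
closed ball of radius~$r$ about a vertex.

The distance $d(gU,g'U)$ differs by at most $1$ from the word distance
between $g$ and $g'$ with respect to~$S$. So $X$ is quasi-isometric to a
Cayley graph of~$G$. A geodesic space quasi-isometric to a hyperbolic
geodesic space is hyperbolic \cite[Theorem~III.H.1.9]{BH}. Regarding
geodesics as sequences of vertices, we may therefore fix an integer
$\delta\ge0$ with this property:
\begin{quote}
in a geodesic triangle of $X$, possibly degenerate, each vertex on one side
is within $\delta$ of a vertex on one of the other two sides.
\end{quote}
Drawing a diagonal gives the same statement for geodesic quadrilaterals, with
$2\delta$ and the other three sides. The symbol $[x,y]$ denotes a geodesic
from $x$ to~$y$.

\section{Method of proof}\label{sec:method}

We show that $H/H_1$ grows at most linearly. Let $F$ be a finite subset
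of~$H$, and let $x=hv$, where $h\in H$ has very large scale. As $H/H_1$ is
abelian, a subgroup of $G_x$ whose index does not depend on $h$ fixes $kx$
for every $k\in F$. This subgroup moves $v$ far, but it barely moves the
vertices of $[x,kx]$. So that side of the quadrilateral $v,x,kx,kv$ is far
from~$v$. It follows that $F$ carries a suitable vertex of $[v,x]$ into a
thin tube around a short piece of $[v,x]$, and we count the vertices in the
tube.

Reading the scale as the size of an orbit is M\"oller's point of
view~\cite{Moller}. Playing this size off against thin triangles goes back to
the lemma in \cite[Section~6]{BMW} that no open subgroup fixes the repelling
point of an element of scale greater than~$1$. Bywaters~\cite{Bywaters} also
bounds indices by hyperbolic distance estimates. Our count is a finite form
of the pigeonhole argument used in \cite[Section~6]{BMW} for groups fixing a
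boundary point. It is also akin to the classical proof that, in a discrete
hyperbolic group, elements of infinite order have virtually cyclic
centralizers \cite[Chapter~III.$\Gamma$.3]{BH}. The simplification comes from
Lemma~\ref{lem:far}, which makes the count available for every flat subgroup
of positive rank.

\section{Proof of the main result}\label{sec:proof}

Let $G$ be hyperbolic and let $H$ be a flat subgroup with minimizing
subgroup~$U$. Form $X$, $v$, $\beta$ and $\delta$ from this $U$ as in
Section~\ref{sec:basic}. We begin with a standard estimate for bigons.

\begin{lemma}\label{lem:bigon}
If $u\in G$ fixes the vertices $x$ and $y$, then
$d(v,uv)\le 2d(v,m)+2\delta$ for every vertex $m$ on a geodesic $[x,y]$.
\end{lemma}

\begin{proof}
The geodesic $u[x,y]$ also joins $x$ to~$y$, so $um$ is within $\delta$ of a
vertex $m'$ on $[x,y]$. Since $d(x,m)=d(x,um)$, we have
\[
d(m,m')=|d(x,um)-d(x,m')|\le\delta .
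\]
Thus $d(m,um)\le2\delta$, and
$d(v,uv)\le d(v,m)+d(m,um)+d(um,uv)\le 2d(v,m)+2\delta$.
\end{proof}

The next lemma is where flatness meets the geometry.

\begin{lemma}\label{lem:far}
Suppose that $H\ne H_1$. For every finite set $F\subseteq H$ and every
$R\ge0$ there is a vertex $x$ such that, for all $k\in F$, every vertex on a
geodesic $[x,kx]$ is at distance greater than $R$ from~$v$.
\end{lemma}

\begin{proof}
The subgroup $V=U\cap\bigcap_{k\in F}kUk^{-1}$ is open, so it has finite
index in~$U$. By~\eqref{eq:H1} and Theorem~\ref{thm:willis}(ii), the scale is
unbounded on~$H$. Choose $h\in H$ with
\[
s(h)>|U:V|\,\beta(2R+2\delta),
\]
and put $x=hv$ and $K=hVh^{-1}\le G_x$. For $k\in F$, the elements $hk$ and
$kh$ lie in the same coset of $H_1$, and $H_1$ normalizes~$U$. Hence
\[
K\le (hk)U(hk)^{-1}=(kh)U(kh)^{-1}=G_{kx}.
\]
So $K$ fixes both $x$ and $kx$.

Because $U$ is minimizing for $h$, the orbit $G_xv$ has
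$|hUh^{-1}:hUh^{-1}\cap U|=s(h)$ elements. As $|G_x:K|=|U:V|$, the orbit $Kv$
has at least $s(h)/|U:V|>\beta(2R+2\delta)$ elements. Some $u\in K$ therefore
satisfies $d(v,uv)>2R+2\delta$. Lemma~\ref{lem:bigon} now gives $d(v,m)>R$
for every vertex $m$ on $[x,kx]$.
\end{proof}

We can now carry out the count.

\begin{proposition}\label{prop:growth}
Suppose that $H\ne H_1$, and let $r\ge0$ be an integer. Let $F\subseteq H$ be
a non-empty finite set whose elements lie in distinct cosets of~$H_1$ and
satisfy $d(v,kv)\le r$. Then
\[
|F|\le(2r+4\delta+2)\,\beta(2\delta).
\]
\end{proposition}

\begin{proof}
Put $t=r+2\delta+1$ and $R=r+t+2\delta$, and take $x$ from
Lemma~\ref{lem:far}. In particular $d(v,x)>R\ge t$. Fix a geodesic $[v,x]$,
and let $p$ be its vertex at distance $t$ from~$v$.

For $k\in F$, consider a quadrilateral with sides $[v,x]$, $[x,kx]$, $k[v,x]$
and $[v,kv]$. The vertex $kp$ lies on $k[v,x]$, so it is within $2\delta$ of
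a vertex $q$ on one of the other three sides. Since $d(kv,kp)=t$, we have
\[
d(v,q)\le r+t+2\delta=R
\qquad\text{and}\qquad
d(kv,q)\ge t-2\delta>r .
\]
The first inequality rules out the side $[x,kx]$, and the second rules out
$[v,kv]$. So $q$ is one of the first $R+1$ vertices of $[v,x]$. The set $Fp$
is thus covered by $R+1$ balls of radius $2\delta$, and
\[
|Fp|\le(R+1)\,\beta(2\delta)=(2r+4\delta+2)\,\beta(2\delta).
\]

It remains to see that $|Fp|=|F|$. If $kp=k'p$ with $k,k'\in F$, then
$g=k^{-1}k'$ belongs to the compact open subgroup $G_p$ and so normalizes it.
Hence $s(g)=s(g^{-1})=1$. By~\eqref{eq:H1} we get $g\in H_1$, and so $k=k'$.
\end{proof}

The theorem follows, because $\mathbb Z^2$ grows quadratically.

\begin{main}
If a totally disconnected, locally compact group is hyperbolic, then none of
its flat subgroups has rank greater than~$1$.
\end{main}

\begin{proof}
Suppose that a flat subgroup $H$ has rank at least~$2$. Choose $a,b\in H$
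whose images in $H/H_1$ are linearly independent, and put
$L=d(v,av)+d(v,bv)$. The $(n+1)^2$ elements $a^ib^j$ with $0\le i,j\le n$ lie
in distinct cosets of~$H_1$, and each moves $v$ by at most~$nL$.
Proposition~\ref{prop:growth} gives
\[
(n+1)^2\le(2nL+4\delta+2)\,\beta(2\delta)\qquad\text{for all }n\ge1,
\]
which is false for large~$n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMW} U.~Baumgartner, R.\,G.~M\"oller and G.\,A.~Willis,
Hyperbolic groups have flat-rank at most~1, \emph{Israel J. Math.}
\textbf{190} (2012), 365--388. Numbering as in arXiv:0911.4461.

\bibitem{BW} U.~Baumgartner and G.\,A.~Willis, The direction of an
automorphism of a totally disconnected locally compact group,
\emph{Math. Z.} \textbf{252} (2006), 393--428.

\bibitem{BH} M.\,R.~Bridson and A.~Haefliger, \emph{Metric spaces of
non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Bywaters} T.\,P.~Bywaters, The space of directions for hyperbolic
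totally disconnected locally compact groups, arXiv:1910.01797 (2019).

\bibitem{KM} B.~Kr\"on and R.\,G.~M\"oller, Analogues of Cayley graphs for
topological groups, \emph{Math. Z.} \textbf{258} (2008), 637--675.

\bibitem{Moller} R.\,G.~M\"oller, Structure theory of totally disconnected
locally compact groups via graphs and permutations, \emph{Canad. J. Math.}
\textbf{54} (2002), 795--827.

\bibitem{Reid} C.\,D.~Reid, The scale function for locally compact groups
acting on non-positively curved spaces, arXiv:2412.11352 (2024).

\bibitem{W94} G.\,A.~Willis, The structure of totally disconnected, locally
compact groups, \emph{Math. Ann.} \textbf{300} (1994), 341--363.

\bibitem{W01} G.\,A.~Willis, Further properties of the scale function on a
totally disconnected group, \emph{J. Algebra} \textbf{237} (2001), 142--164.

\bibitem{W04} G.\,A.~Willis, Tidy subgroups for commuting automorphisms of
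totally disconnected groups: an analogue of simultaneous triangularisation of
matrices, \emph{New York J. Math.} \textbf{10} (2004), 1--35. For a new
treatment by the same author, see arXiv:2512.10509.

\bibitem{Woess} W.~Woess, Fixed sets and free subgroups of groups acting on
metric spaces, \emph{Math. Z.} \textbf{214} (1993), 425--439.

\end{thebibliography}

\end{document}
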